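\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\free}{\mathbb F_n}
\newcommand{\CV}{\mathrm{CV}_n}
\newcommand{\CVclo}{\overline{\mathrm{CV}}_n}
\newcommand{\FF}{\mathcal{FF}_n}
\newcommand{\dF}{d_{\mathcal F}}
\newcommand{\PD}{\mathbb P\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\lft}{left}
\DeclareMathOperator{\Out}{Out}

\title{A sharp criterion for unique ergodicity in Outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that, for infinitely many $k$, an arational tree is approximated to depth $k$ in the free factor complex by a primitive element of length at most $k^{ck}$, where $c$ is a small constant. We show that the tree is both uniquely ergometric and uniquely ergodic. It follows that a folding or unfolding ray converges in the boundary of Outer space if it advances in the free factor complex faster than $t/\log t$. This rate is optimal. In every rank at least $6$ we construct an unfolding ray which advances at this rate, stays in the thick part, and accumulates on a whole $1$-simplex of arational trees.
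\end{abstract}

\section{Introduction}

An irrational foliation of the torus has one transverse measure up to scale. In higher genus a minimal foliation may have several. The standard way to exclude this is Masur's criterion \cite{Mas}, which asks that a Teichm\"uller ray directed by the foliation be recurrent in moduli space. Sufficiently slow divergence is also enough \cite{CE,Tre}. On the other hand, a ray can share several coarse features of a random ray and still have a non-uniquely ergodic foliation \cite{CT,DWZ}.

In Outer space the role of minimal filling foliations is played by arational trees, and there are two questions to ask about such a tree $T$. It is \emph{uniquely ergometric} if it carries one length measure up to scale. It is \emph{uniquely ergodic} if it has one non-atomic dual current up to scale. (Excluding atoms matters only for trees coming from a surface, where it discards the boundary curve.) Both properties can fail \cite{Mar,MR,BGT,BFK}. Bestvina, Gupta and Tao \cite{BGT}, adapting a construction of Leininger, Lenzhen and Rafi \cite{LLR}, showed that this failure affects the geometry of geodesics: they found an unfolding ray whose limit set is the segment of length measures on an arational tree.

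One would like to know how degenerate a ray has to be for this to happen. Namazi, Pettet and Reynolds \cite{NPR} observed that recurrence in the moduli space of graphs does not imply unique ergodicity, and they used progress in the free factor complex $\FF$ in its place. They proved that linear progress forces unique ergometricity for a folding ray, and unique ergodicity for an unfolding ray. A different criterion, for currents, appears in \cite{CH}.

Here we find the exact order of progress that is needed. The criterion depends only on the tree, and it gives both properties at once. Fix a basis of $\free$, $n\ge3$, and let $|\alpha|$ be the cyclically reduced length of $\alpha\in\free$. An arational tree $T$ determines a point $[T]\in\partial\FF$. Define its \emph{height function} by
\[
 h_T(k)=\min\{\log|\alpha| : \alpha\text{ is primitive and }(\alpha\,|\,[T])\ge k\},
\]
where $(\cdot\,|\,\cdot)$ is the Gromov product at a fixed vertex of $\FF$.

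\begin{thm}\label{thm:height}
There is $c_n>0$ such that every arational tree $T$ with
\[
 \liminf_{k\to\infty}\frac{h_T(k)}{k\log k}<c_n
\]
is uniquely ergometric and uniquely ergodic.
\end{thm}

Write $\dF$ for the distance between projections to $\FF$.

\begin{thm}\label{thm:speed}
There is $C_n>0$ with the following property. Let $(G_t)$, with $t\ge0$ or with $t\le0$, be a geodesic ray for the Lipschitz metric on Outer space. If
\[
 \limsup_{|t|\to\infty}\ \dF(G_0,G_t)\,\frac{\log|t|}{|t|}>C_n,
\]
then $G_t$ converges to a uniquely ergometric, uniquely ergodic arational tree.
\end{thm}

The orders $k\log k$ and $t/\log t$ cannot be improved, even for rays that never leave the thick part.

\begin{thm}\label{thm:example}
For every $n\ge6$ there are an arational tree $T$ and an unfolding ray $(G_t)_{t\le0}$ such that:
\begin{enumerate}
\item $\liminf \dF(G_0,G_t)\log|t|/|t|>0$, and $h_T(k)=O(k\log k)$;
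\item the length of the shortest loop in $G_t$ is bounded away from $0$;
\item the projective length measures on $T$ form a $1$-simplex, and this simplex is the limit set of the ray;
\item the projective non-atomic currents dual to $T$ form a $1$-simplex.
\end{enumerate}
There is also a folding ray with limit in this simplex of trees which satisfies the same lower bound on progress and returns to a fixed thick part at arbitrarily large times.
\end{thm}

We do not determine the best constants $c_n$ and $C_n$, and we do not prove sharpness in ranks $3$, $4$ and $5$.

The criterion rests on a coupling argument of the kind introduced by Doeblin for Markov chains. If a folding path makes definite progress in $\FF$ in time $\tau$, then the images of all its short legal loops contain a common loop. This loop accounts for a fraction of order at least $e^{-\tau}$ of each of them, for every weighting of the edges. Along a folding ray this controls length measures, and along an unfolding ray it controls currents. To pass from one direction to the other we use the projection theorems of Bestvina and Feighn \cite{BF}, which let us bound the time taken by both kinds of rays in terms of $h_T$.

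For the example we take three devices from \cite{BGT}: products of matrices close to an idempotent, large subfactor projections, and homology modulo $2$ as a test for common complements. The new ingredient is a way of keeping the graphs thick. We divide a basis into two sides. On each side two letters undergo a hyperbolic automorphism, and the remaining letters, called buffers, are multiplied by one of these two at every step. The sides interact only through the buffers, and the subsequent steps dilute each interaction. Thus no letter ever has to be much longer than another.

\subsubsection*{Outline}
\begin{itemize}
\item Section \ref{sec:background} states the results we use about folding paths, arational trees and projections.
\item Section \ref{sec:legal} proves the coupling estimate.
\item Section \ref{sec:fast} applies it to folding and unfolding rays.
\item Section \ref{sec:heights} compares time along a ray with the height function.
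\item Section \ref{sec:setup} constructs the example and estimates its transition matrices.
\item Section \ref{sec:progress} shows that the example goes to infinity in $\FF$ at the stated rate.
\item Section \ref{sec:limit} finds its currents, its length measures and its limit set.
\item Section \ref{sec:conclusion} assembles the proofs of the three theorems. The appendix contains a lemma on matrix products.
\end{itemize}

\section{Background}\label{sec:background}

A constant is \emph{uniform} if it depends only on $n$. The letter $C$ denotes constants which may also depend on the rays under discussion, but not on the variables $k$ and $t$.

\subsection{Outer space and folding paths}

Outer space $\CV$ consists of marked metric graphs of volume $1$ with all valences at least $3$. Such a graph has fewer than $3n$ edges. We write $\ell_G(\alpha)$ for the length of a conjugacy class in $G$, and $\sys(G)$ for the length of a shortest loop. An immersed loop of length $\ell$ passes through any point at most $\ell/\sys(G)$ times. The Lipschitz distance is
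\[
 d(G,G')=\log\sup_\alpha \ell_{G'}(\alpha)/\ell_G(\alpha).
\]
Let $G^\flat$ be the marked graph $G$ with all edges of equal length. Then
\begin{equation}\label{eq:flat}
 d(G^\flat,G)\le\log 3n,\qquad d(G,G^\flat)\le-\log\sys(G).
\end{equation}
By \cite{HM,AB} there is a uniform $A\ge1$ such that
\begin{equation}\label{eq:sym}
 d(G,G')\le A\,d(G',G)\quad\text{whenever }\sys(G),\sys(G')\ge\tfrac1{3n}.
\end{equation}
We denote by $R$ the rose of the fixed basis, with equal petals.

A \emph{geodesic} is a continuous path $(G_t)$ with $d(G_s,G_t)=t-s$ for $s\le t$. A \emph{train track structure} partitions the directions at each vertex into at least two gates. A path is \emph{legal} if it is immersed and never turns between two directions of one gate. A \emph{folding path} is a geodesic together with train track structures and compatible change-of-marking maps $f_{st}\colon G_s\to G_t$ which send legal paths to legal paths and stretch them by $e^{t-s}$. It is a \emph{folding ray} if it is defined for $t\ge0$, and an \emph{unfolding ray} if it is defined for $t\le0$. It is \emph{greedy} if all illegal turns are folded at the same speed, as in \cite{BF}.

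\subsection{Arational trees and the free factor complex}

The projection $\pi\colon\CV\to\FF$ sends $G$ to the set of free factors given by its proper connected subgraphs with nontrivial fundamental group. Let $\dF(G,G')$ be the diameter of $\pi(G)\cup\pi(G')$. By \cite{BF}, $\FF$ is hyperbolic, $\pi$ is coarsely Lipschitz, and geodesics project to unparametrized quasi-geodesics, all with uniform constants.

A tree in $\partial\CV$ is \emph{arational} if each proper free factor acts freely and simplicially on its minimal subtree. A length measure on $T$ is an invariant, compatible family of finite measures on its arcs. For arational $T$, the nonzero length measures are non-atomic and define metrics on $T$. Their projective classes form a simplex $\PD(T)\subset\partial\CV$; see \cite[Section 2]{BGT}.

The length pairing $\langle T,\mu\rangle$ between trees and currents is continuous. It vanishes exactly when $\mu$ is supported on the dual lamination $L(T)$, and then $\mu$ is called \emph{dual} to $T$ \cite{KL1,KL2}. The lamination $L(T)$ is the same for all points of $\PD(T)$.

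\begin{thm}\label{thm:BR}
\begin{enumerate}
\item \cite{BR,Ham} The points of $\partial\FF$ correspond to the simplices $\PD(T)$ of arational trees. If $\pi(G_i)\to[T]$, then all accumulation points of $(G_i)$ in $\CVclo$ lie in $\PD(T)$.
\item \cite{CHR}, \cite[Proposition 4.2]{BR} For arational $T$, the lamination $L(T)$ has a minimal sublamination $L_0(T)$ with countable complement. Hence every nonzero non-atomic dual current has support $L_0(T)$.
\item \cite[Section 6]{BR} Any two distinct points of $\partial\FF$ are the backward and forward limits of the projection of a greedy folding line.
\end{enumerate}
\end{thm}

We say that a ray \emph{tends to} $[T]$ if its projection converges to $[T]$. We reserve the word \emph{converges} for convergence in $\CVclo$.

\subsection{Projection to a folding path}

Let $(G_t)_{a\le t\le b}$ be a greedy folding path, and let $p$ be a nearest point projection from $\FF$ to its image. For a primitive element $\alpha$, let $\lft(\alpha)$ be the infimum of the times at which the loop $\alpha$ admits an immersed legal segment of length $3$. If there is no such time, put $\lft(\alpha)=b$.

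\begin{thm}[{\cite[Sections 6 and 7]{BF}; see also \cite[Section 4]{DT}}]\label{thm:BF}
\leavevmode
\begin{enumerate}
\item The set $\pi(G_{\lft(\alpha)})$ is uniformly close to $p(\alpha)$.
\item If $H,H'\in\CV$ and $d(H,H')\le d(H,G_t)$ for all $t\in[a,b]$, then $p(\pi(H))$ and $p(\pi(H'))$ are uniformly close.
\end{enumerate}
\end{thm}

\section{Legal loops along a folding path}\label{sec:legal}

In this section $(G_t)$ is any folding path. Call a legal loop \emph{short} if it crosses each oriented edge at most once. Its length is then at most $2$. A legal loop which crosses an oriented edge twice can be cut at these two crossings into two legal loops. Thus every legal loop decomposes into short ones.

\begin{lemma}\label{lem:K0}
There is a uniform $K_0$ such that, if $s<t$ and $\dF(G_s,G_t)\ge K_0$, then:
\begin{enumerate}
\item $t-s\ge\log 12n$;
\item $\sys(G_s)\ge e^{s-t}/(3n)$;
\item the image of every short legal loop of $G_s$ crosses every edge of $G_t$.
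\end{enumerate}
The first two statements hold along any geodesic.
\end{lemma}

\begin{proof}
The first statement holds because $\pi$ is coarsely Lipschitz. If the second fails, then a shortest loop of $G_s$ has length less than $1/(3n)$ in $G_t$, so it misses a longest edge. It then generates a member of $\pi(G_s)$ and lies in a member of $\pi(G_t)$, which bounds $\dF(G_s,G_t)$.

Suppose that the image of a short loop $\gamma$ misses an edge. Then the smallest free factor containing $\gamma$ lies in a member of $\pi(G_t)$. This factor is uniformly close to $\pi(G_s)$, since up to $\Out(\free)$ there are finitely many pairs consisting of a marked graph and a loop crossing each edge at most twice.
\end{proof}

Fix a uniform $K$ so large that any interval $[s,v]$ with $\dF(G_s,G_v)\ge K$ can be cut into four intervals to which Lemma \ref{lem:K0} applies. We call such an interval $[s,v]$ a \emph{block}. There is a uniform $K'$ such that any interval whose endpoints are at $\dF$-distance $k$ contains at least $\lfloor k/K'\rfloor$ blocks with disjoint interiors.

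A \emph{weighting} at time $w$ is a non-negative function $\nu$ on the edges of $G_w$. Spreading the weights evenly along the edges and pulling back by $f_{sw}$ gives a weighting at each time $s\le w$. A legal loop $\gamma$ in $G_s$ then has a total weight $\nu(\gamma)$. This number is unchanged when $\gamma$ is pushed forward, and it is additive when $\gamma$ is cut as above.

Given weightings $0\le\nu'\le\nu$ at time $w$, with $\nu$ positive, let $I_s\subset[0,1]$ be the convex hull of the ratios $\nu'(\gamma)/\nu(\gamma)$ over the legal loops of $G_s$. It is also the convex hull of the ratios of the short loops. We have $I_s\subset I_t$ for $s\le t\le w$.

\begin{prop}\label{prop:contract}
If $[s,v]$ is a block and $v\le w$, then
\[
 |I_s|\le\Big(1-\frac{e^{-(v-s)}}{6n}\Big)|I_v|.
\]
\end{prop}

\begin{proof}
Choose $s<u<u'<t<v$ so that Lemma \ref{lem:K0} applies to each consecutive pair. Let $e$ be a longest edge of $G_u$. Its image in $G_{u'}$ is a legal path of length greater than $4$, so it crosses some oriented edge twice. An innermost such repetition gives a short legal loop $\sigma$ in $G_{u'}$.

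Now let $\gamma$ be any short legal loop in $G_s$. Its image in $G_u$ crosses $e$. So, after reversing $\gamma$ if necessary, $f_{su'}(\gamma)$ can be cut into $\sigma$ and another legal loop $\gamma_1$.

We compare the weights of $\gamma$ and $\sigma$ in $G_t$. The image of $\sigma$ crosses every edge. The image of $\gamma$ has length at most $2e^{t-s}$, and $\sys(G_t)\ge e^{t-v}/(3n)$, so it crosses each edge at most $6ne^{v-s}$ times. Hence $\nu(\sigma)\ge\delta\,\nu(\gamma)$, where $\delta=e^{s-v}/(6n)$. The ratios of $\sigma$ and $\gamma_1$ both lie in $I_v$. Therefore
\[
 \frac{\nu'(\gamma)}{\nu(\gamma)}\in\delta\,\frac{\nu'(\sigma)}{\nu(\sigma)}+(1-\delta)I_v .
\]
The interval on the right does not depend on $\gamma$.
\end{proof}

\section{Fast rays}\label{sec:fast}

\begin{definition}
A folding or unfolding ray is \emph{fast} if the sums $\sum_i e^{-|J_i|}$ are unbounded, where $\{J_i\}$ ranges over the finite families of blocks with disjoint interiors.
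\end{definition}

Blocks have length at least $1$, so every subray of a fast ray is fast. By Proposition \ref{prop:contract}, a family $\{J_i\}$ inside $[s,w]$ gives
\begin{equation}\label{eq:contract}
 |I_s|\le\exp\Big(-\frac1{6n}\sum_i e^{-|J_i|}\Big).
\end{equation}

\subsection{Length measures}

\begin{prop}\label{prop:ergometric}
If a fast folding ray tends to $[T]$, then $T$ is uniquely ergometric.
\end{prop}

\begin{proof}
The trees $e^{-t}\tilde G_t$ converge, and by Theorem \ref{thm:BR} we may take $T$ to be their limit. There are compatible equivariant maps $e^{-t}\tilde G_t\to T$ which embed legal paths isometrically; see \cite[Section 3.1]{BGT}. Let $\lambda$ be Lebesgue measure on $T$, and let $\lambda'$ be any length measure. Pull both back to all the graphs $G_t$.

Apply \eqref{eq:contract} with $\nu'=\lambda'$ and $\nu=\lambda+\lambda'$. The interval $I_s$ does not depend on $w$, so letting $w\to\infty$ shows that it is a point. Since these intervals are nested, there is $\kappa\ge0$ with $\lambda'(\gamma)=\kappa\lambda(\gamma)$ for all legal loops $\gamma$ in all the graphs $G_s$.

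We have $\lambda(G_t)=e^{-t}$. A short legal loop in $G_s$ crosses every edge of $G_t$ for large $t$, so $\limsup_t\lambda'(G_t)\le2\kappa e^{-s}$. As $s$ is arbitrary, $\lambda'(G_t)\to0$.

Let $J$ be an arc in an edge of $G_0$. Cut legal loops out of its image in $G_t$ until no oriented edge is crossed fully twice. The remaining path covers each interior point of an edge at most four times. Thus
\[
 |\lambda'(J)-\kappa\lambda(J)|\le4\big(\lambda'(G_t)+\kappa\lambda(G_t)\big)\longrightarrow0 .
\]
Every arc of $T$ is a finite concatenation of images of lifts of such arcs. Hence $\lambda'=\kappa\lambda$.
\end{proof}

\subsection{Currents}

Let $(G_t)_{t\le0}$ be an unfolding ray. Its \emph{legal lamination} $\Lambda$ is the closed set of lines that are legal in every $G_t$. A current is \emph{legal} if it is supported on $\Lambda$. We write $\mu(e)$ for the weight that a current gives to an edge $e$. A legal current satisfies $\langle G_t,\mu\rangle=e^t\langle G_0,\mu\rangle$.

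The next lemma is a version of \cite[Theorem 4.4]{NPR} and \cite[Section 8]{BGT}. We include the short proof in our setting.

\begin{lemma}\label{lem:legal}
Suppose that the unfolding ray tends to $[T]$.
\begin{enumerate}
\item The legal currents are exactly the non-atomic currents dual to $T$.
\item For any sequence $t_i\to-\infty$, a legal current is determined by its edge weights on the graphs $G_{t_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma_t=e^{-t}\sys(G_t)$. A shortest loop of $G_t$ has length at most $\sigma_t$ in $G_0$, and these loops go to infinity in $\FF$. So $\sigma_t\to\infty$. In particular $\Lambda$ has no periodic leaf, and legal currents are non-atomic.

Choose a sequence of times and scalars $a_t$ along which $G_t/a_t$ converges to a tree $T'$. Then $T'$ represents a point of $\PD(T)$. The scalars are bounded below, since the graphs have volume $1$. For legal $\mu$ we have $\langle G_t,\mu\rangle\to0$, so $\langle T',\mu\rangle=0$ and $\mu$ is dual to $T$. Nonzero legal currents exist, as projective limits of legal loops in $G_t$. By Theorem \ref{thm:BR}(2) we get $L_0(T)\subset\Lambda$. Hence every non-atomic dual current is legal. This proves (1).

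Let $w$ be a reduced path of $q$ edges in $G_0$, and let $\mu$ be legal. An occurrence of $w$ in a leaf of $\Lambda$ comes from a segment of that leaf in $G_t$. The occurrences which come from the interior of one edge contribute to $\mu(w)$ a linear combination of the weights $\mu(e)$, $e\subset G_t$, with coefficients independent of $\mu$. Each passage of a leaf through a vertex of $G_t$ lies in at most $2(q+1)$ occurrences. So the other occurrences contribute at most
\[
 2(q+1)\sum_{e\subset G_t}\mu(e)\le 6n(q+1)\,\frac{\langle G_t,\mu\rangle}{\sys(G_t)}
 =6n(q+1)\,\frac{\langle G_0,\mu\rangle}{\sigma_t}.
\]
This tends to $0$, which proves (2).
\end{proof}

\begin{prop}\label{prop:ergodic}
If a fast unfolding ray tends to $[T]$, then $T$ is uniquely ergodic.
\end{prop}

\begin{proof}
Fix $w\le0$ and an edge $e$ of $G_w$. Let $\nu$ be the length function of $G_w$, and let $\nu'$ agree with $\nu$ on $e$ and vanish elsewhere.

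Let $\mu$ be a legal current with $\langle G_0,\mu\rangle=1$, and let $s\le w$. Consider the directed graph whose vertices are the oriented edges of $G_s$ and whose arrows are the legal paths of two edges. The current $\mu$ defines a circulation on it. So the edge weights of $\mu$ on $G_s$ are a non-negative combination of those of legal loops. It follows that
\[
 \frac{\nu(e)\mu(e)}{\langle G_w,\mu\rangle}=e^{-w}\nu(e)\mu(e)\in I_s .
\]
By \eqref{eq:contract}, $|I_s|\to0$ as $s\to-\infty$. Thus $\mu(e)$ does not depend on $\mu$, and Lemma \ref{lem:legal} finishes the proof.
\end{proof}

\section{Heights and time}\label{sec:heights}

We first show that greedy rays of both kinds reach depth $k$ in time $O(h_T(k))$. We then show that any geodesic ray gives an upper bound for $h_T$.

\begin{lemma}\label{lem:back}
Let $(G_t)_{t\le0}$ be a greedy unfolding ray tending to $[T]$. For every $k$ there is $s\le0$ with
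\[
 |s|\le h_T(k)+C\qquad\text{and}\qquad \dF(G_s,G_0)\ge k-C .
\]
\end{lemma}

\begin{proof}
We may assume that $k$ is large. Let $\alpha$ realize $h_T(k)$, and put $\ell=\ell_{G_0}(\alpha)$. Then $\log\ell\le h_T(k)+C$. For $a$ sufficiently negative, the nearest point projection of $\alpha$ to the image of $(G_t)_{a\le t\le0}$ is at distance at least $k-C$ from $\pi(G_0)$. By Theorem \ref{thm:BF}(1) there is a time $u<0$ with $\dF(G_u,G_0)\ge k-C$ at which $\alpha$ admits an immersed legal segment of length $3$.

Suppose that $\alpha$ is not legal in $G_u$. Then this segment is a subpath of the loop. The map $G_u\to e^{u}G_0$ is isometric on edges, so its bounded cancellation constant is at most the volume of $G_u$, which is $1$ \cite{GJLL}. The middle third of the segment therefore survives tightening. This gives $\ell\ge e^{|u|}$, and we take $s=u$.

Suppose that $\alpha$ is legal in $G_u$. Then $\ell_{G_t}(\alpha)=e^t\ell$ for $t\ge u$. Put $s=\max\{u,-\log(3n\ell)\}$. For $u\le t<s$ the loop $\alpha$ misses a longest edge of $G_t$. So $\dF(G_u,G_s)$ is uniformly bounded, and $s$ is as required.
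\end{proof}

\begin{lemma}\label{lem:forward}
Let $(G_t)_{t\ge0}$ be a greedy folding ray tending to $[T]$. For every $k$ there is $t\ge0$ with
\[
 t\le A\,h_T(k)+C\qquad\text{and}\qquad \dF(G_0,G_t)\ge k-C .
\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:BR}(3) there is a greedy unfolding ray $(G'_s)$ tending to $[T]$. Take $s$ from Lemma \ref{lem:back} and put $H=(G'_s)^\flat$. Then $(\pi(H)\,|\,[T])\ge k-C$. By \eqref{eq:flat} we have $d(H,R)\le h_T(k)+C$. So \eqref{eq:sym} gives
\[
 t:=d(G_0,H)\le A\,h_T(k)+C .
\]
Apply Theorem \ref{thm:BF}(2) to the path $(G_u)_{t\le u\le b}$ and the points $G_0$ and $H$. The projection of $\pi(G_0)$ to this path is uniformly close to $\pi(G_t)$. Hence so is the projection of $\pi(H)$. Thus, for every $b$, a geodesic from $\pi(H)$ to $\pi(G_b)$ passes uniformly close to $\pi(G_t)$. Letting $b\to\infty$ gives $(\pi(H)\,|\,[T])\le\dF(G_0,G_t)+C$.
\end{proof}

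\begin{lemma}\label{lem:upper}
Let $(G_t)$ be a geodesic ray, in either direction, tending to $[T]$. Then
\[
 h_T\big(\dF(G_0,G_t)-C\big)\le 2A|t|+C .
\]
\end{lemma}

\begin{proof}
An embedded loop $\alpha$ of $G_u$ is primitive and satisfies $(\alpha\,|\,[T])\ge\dF(G_0,G_u)-C$. If $t\le0$, take $u=t$. Then $\ell_{G_0}(\alpha)\le e^{|t|}$, and we are done.

If $t\ge0$, we may assume that $\dF(G_0,G_t)$ is large. Choose $u\in[0,t]$ with $K_0\le\dF(G_u,G_t)\le C$. By Lemma \ref{lem:K0}(2) and \eqref{eq:flat}, $d(R,G_u^\flat)\le2t+C$. By \eqref{eq:sym}, $d(G_u^\flat,R)\le2At+C$. Since $\alpha$ has length at most $1$ in $G_u^\flat$, we get $\log|\alpha|\le2At+C$.
\end{proof}

\section{Setup for the example}\label{sec:setup}

Through Section \ref{sec:limit} we assume that $n\ge6$.

\subsection{The moves}

We index the elements of a basis of $\free$ by $n$ labels, divided into two \emph{sides}. Side $i$ has two \emph{active} labels $a_i,b_i$ and at least one further label. These further labels are the \emph{buffers}. The labels $b_1,b_2$ are \emph{odd} and all others are \emph{even}. We use two operations on labelled bases.
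\begin{itemize}
\item For labels $z,w$ of opposite parity, the \emph{move} $z\leftarrow zw$ multiplies the element labelled $z$ on the right by the element labelled $w$. Its matrix $E_{zw}$ is the identity with an extra $1$ in position $(z,w)$.
\item A \emph{swap} on side $i$ exchanges the element labelled $a_i$ with the element labelled by a buffer of that side. Its matrix is the corresponding transposition.
\end{itemize}
Suppose that operations with matrices $E_1,\dots,E_p$, performed in this order, lead from a basis $B$ to a basis $B'$. Put
\[
 M=E_p\cdots E_1\qquad\text{and}\qquad M^*=E_1\cdots E_p .
\]
The elements of $B'$ are positive words in $B$, and the rows of $M$ count their letters.

Let $B^*$ be the basis $B$ with its odd elements inverted. Then the elements of $B^*$ are positive words in $(B')^*$, and the rows of $M^*$ count their letters. Indeed, after the move $z'=zw$ we have $z=z'w^{-1}$ and $z^{-1}=w(z')^{-1}$. The first formula is positive in the starred bases when $z$ is even, and the second when $z$ is odd.

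A \emph{round} on one side consists of $a\leftarrow ab$, then $b\leftarrow ba$, then $c\leftarrow cb$ for each buffer $c$ of that side. Let $\Theta$ and $\Theta^*$ be the two matrices of a round on each side. On the labels $a,b,c$ of one side they are
\[
 \Theta=\begin{pmatrix}1&1&0\\1&2&0\\1&2&1\end{pmatrix},\qquad
 \Theta^*=\begin{pmatrix}2&1&0\\1&1&0\\0&1&1\end{pmatrix},
\]
and any further buffer behaves like $c$.

\subsection{Asymptotics of transition matrices}

Let $\varphi$ be the golden ratio. Define the following vectors supported on side $i$, with the coordinates $a_i,b_i$ listed first:
\[
\begin{aligned}
 x_i&=(1,\varphi,\varphi^2,\dots,\varphi^2)^T,&\qquad y_i&=\frac{(1,\varphi,0,\dots,0)^T}{1+\varphi^2},\\
 x_i^*&=(\varphi,1,\varphi^{-1},\dots,\varphi^{-1})^T,&\qquad y_i^*&=\frac{(\varphi,1,0,\dots,0)^T}{1+\varphi^2}.
\end{aligned}
\]
These are right and left eigenvectors of $\Theta$ and $\Theta^*$ for the eigenvalue $\varphi^2$, with $y_i\cdot x_i=y_i^*\cdot x_i^*=1$. Both matrices are diagonalizable, and their other eigenvalues are $1$ and $\varphi^{-2}$. Thus the idempotents $\Pi=\sum_i x_iy_i^T$ and $\Pi^*=\sum_i x_i^*(y_i^*)^T$ satisfy
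\begin{equation}\label{eq:PF}
 \varphi^{-2r}\Theta^r=\Pi+O(\varphi^{-2r}),\qquad
 \varphi^{-2r}(\Theta^*)^r=\Pi^*+O(\varphi^{-2r}).
\end{equation}

An \emph{interlude} is one of the following:
\begin{itemize}
\item a finite sequence of operations, none of which involves both sides;
\item a single \emph{crossing move} $c\leftarrow cb$, where $c$ is a buffer and $b$ is the odd label of the other side.
\end{itemize}

\begin{lemma}\label{lem:interlude}
Let $W,W^*$ be the matrices of an interlude. Then
\[
 \Pi W\Pi=D(W)\,\Pi\qquad\text{and}\qquad \Pi^*W^*\Pi^*=D^*(W)\,\Pi^*,
\]
where $D(W)$ and $D^*(W)$ act on side $i$ by positive scalars $d_i$ and $d_i^*$.
\end{lemma}

\begin{proof}
For an interlude of the first kind the matrices are block diagonal, non-negative and invertible. So we can take $d_i=y_i\cdot Wx_i$ and $d_i^*=y_i^*\cdot W^*x_i^*$. For a crossing move all four scalars are $1$, because the columns of $\Pi$ and $\Pi^*$ indexed by buffers vanish.
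\end{proof}

The \emph{drift} of the interlude is the vector $\big(\log(d_1/d_2),\log(d_1^*/d_2^*)\big)$. A round on side $1$ and a swap on side $1$ have drifts
\begin{equation}\label{eq:drift}
 (\log\varphi^2,\ \log\varphi^2)\qquad\text{and}\qquad
 \Big(\log\frac{2\varphi^2}{1+\varphi^2},\ \log\frac{2}{1+\varphi^2}\Big).
\end{equation}
These vectors are linearly independent. The same operations on side $2$ have the opposite drifts.

\subsection{The sequence of bases}

Consider the moves $z\leftarrow zw$ which are interludes by themselves. The corresponding arrows $z\to w$ form a strongly connected directed graph on the labels. Since $[E_{zw},E_{wu}]=E_{zu}$ for distinct labels, the matrices of these moves generate $\mathrm{SL}_n(\Z/2)$. Fix a list of such interludes whose partial products exhaust $\mathrm{SL}_n(\Z/2)$. Append to the list one \emph{absorbing} interlude, which performs $b_i\leftarrow b_ic$ for both sides $i$ and every buffer $c$ of side $i$.

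Choose integers $j_p$ with
\[
 j_0=0,\quad |j_{p+1}-j_p|\le1,\quad |j_p|\le\log(1+p),\quad \limsup j_p=\infty,\quad\liminf j_p=-\infty .
\]
We form an infinite sequence of interludes, with matrices $W_1,W_2,\dots$, in periods. The $p$-th period consists of the fixed list, followed by single rounds and swaps which bring the total drift so far within a fixed distance of $(0,j_p)$. The vectors \eqref{eq:drift} span a lattice, so this can be done with periods of bounded length.

Let $q$ be the order of $\Theta$ modulo $2$, let $r_0$ be a large integer, and put
\[
 r_k=q\big(r_0+\lceil4\log k\rceil\big)\qquad(k\ge1).
\]
\emph{Stage $k$} consists of $r_k$ rounds on both sides, alternating between the sides, then the $k$-th interlude, then $r_k$ more rounds on both sides. Let $B_0$ be the fixed basis, $B_k$ the basis after stage $k$, and $R_k$ the corresponding marked rose. The matrices of stage $k$ are
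\[
 M_k=\Theta^{r_k}W_k\Theta^{r_k}\qquad\text{and}\qquad M_k^*=(\Theta^*)^{r_k}W_k^*(\Theta^*)^{r_k}.
\]

Put $D_k=\prod_{i\le k}\varphi^{4r_i}D(W_i)$ and $D_k^*=\prod_{i\le k}\varphi^{4r_i}D^*(W_i)$. The ratio of the two scalars of $D_k$ is bounded above and below. If stage $k$ lies in period $p$, the ratio for $D_k^*$ is comparable to $e^{j_p}$, so it lies between $1/(Ck)$ and $Ck$. These bounds do not depend on $r_0$. By \eqref{eq:PF} and Lemma \ref{lem:interlude},
\[
 Y_k:=D_k^{-1}M_kD_{k-1}=\Pi+O(\varphi^{-2r_k}),\qquad
 Y_k^*:=D_{k-1}^*M_k^*(D_k^*)^{-1}=\Pi^*+O(k\varphi^{-2r_k}).
\]
The errors have sum $O(\varphi^{-2r_0})$. For $j<k$ put
\[
 U_{j,k}=Y_k\cdots Y_{j+1}\qquad\text{and}\qquad V_{j,k}=Y^*_{j+1}\cdots Y_k^* .
\]
These matrices are non-negative, and
\begin{equation}\label{eq:products}
 M_k\cdots M_1=D_kU_{0,k},\qquad M_1^*\cdots M_k^*=V_{0,k}D_k^* .
\end{equation}
Lemma \ref{lem:convergence} now gives the following.

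\begin{lemma}\label{lem:UV}
As $k\to\infty$ we have $U_{j,k}\to U_j$ and $V_{j,k}\to V_j$, where $U_j=\Pi U_j$ and $V_j=V_j\Pi^*$. For any $\eta>0$, if $r_0$ is large enough, then all the $U_{j,k}$ are within $\eta$ of $\Pi$ and all the $V_{j,k}$ are within $\eta$ of $\Pi^*$.
\end{lemma}

From now on $\eta$ is small and $r_0$ is large, both depending only on $n$.

\subsection{The unfolding and folding rays}

Give each element of each basis in our sequence its word length in $B_0$. For a move $z\leftarrow zw$, the new rose maps to the old one by folding the end of the petal $z$ over the petal $w$. Perform each of these folds continuously and rescale to volume $1$. The graphs are oriented, and we take the incoming and the outgoing directions at each vertex as its two gates. The result is an unfolding ray $(G_t)_{t\le0}$. It passes through $R_k$, where the petal lengths before rescaling are
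\[
 \ell_k=D_kU_{0,k}\one,\qquad \one=(1,\dots,1)^T .
\]

Next put
\[
 m_k=(D_k^*)^{-1}V_k(x_1^*+x_2^*).
\]
These vectors are positive and satisfy $m_{k-1}=M_k^*m_k$. Using them as petal lengths, and orienting the roses by the bases $B_k^*$, we obtain in the same way a folding ray $(G'_t)_{t\ge0}$ through the same marked roses.

\begin{lemma}\label{lem:thick}
Both rays reach $R_k$ at a time $t$ with $|t|=O(k\log k)$. The function $\sys(G_t)$ is bounded away from $0$, and $\limsup\sys(G'_t)>0$.
\end{lemma}

\begin{proof}
Before rescaling, one move changes the volume by a factor of at most $2$. Stage $k$ has $O(r_k)$ moves. This gives the first claim.

The vector $\Pi\one$ is positive and the two scalars of $D_k$ are comparable. So the entries of $\ell_k$ are comparable, independently of $k$. The same holds for the roses within a stage. Indeed, all entries of $\Theta^r\one$ are comparable to $\varphi^{2r}$, and an interlude or a part of a round changes lengths by a bounded factor. During a fold, the volume is at most that of the larger rose and the systole is at least that of the smaller. Hence $\sys(G_t)$ is bounded below.

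Finally, $V_k(x_1^*+x_2^*)$ is close to the positive vector $x_1^*+x_2^*$. So the entries of $m_k$ are comparable during the infinitely many periods with $j_p=0$.
\end{proof}

\section{Progress in the free factor complex}\label{sec:progress}

\subsection{Subfactor projection}

Two free factors are \emph{disjoint} if suitable conjugates are distinct terms of one free product decomposition of $\free$. A factor $Q$ is \emph{compatible} with a factor $P$ if it is disjoint from $P$ or contains a conjugate of $P$. Otherwise $Q$ \emph{meets} $P$.

Let $P$ have rank $2$, so that its free factor complex is the Farey graph. For $G\in\CV$, let $P|G$ be the core of the cover corresponding to $P$, and let $\pi_P(G)$ be the set of embedded loops of $P|G$. If $Q$ meets $P$, let $\pi_P(Q)$ be the union of the sets $\pi_P(G)$ over all $G$ having $Q$ as a subgraph. Write $d_P$ for the diameter of the union of two such projections. These projections were introduced in \cite{BF2}. We use Taylor's results in the form given in \cite[Section 5.2]{BGT}.

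\begin{thm}[\cite{Tay}]\label{thm:Taylor}
There is a uniform $K_1$ such that the following hold for factors $P,P'$ of rank $2$.
\begin{enumerate}
\item If $Q$ and $Q'$ are disjoint and both meet $P$, then $d_P(Q,Q')\le K_1$.
\item If $P$ and $P'$ meet each other and $Q$ meets both, then $d_P(Q,P')\le K_1$ or $d_{P'}(Q,P)\le K_1$.
\item If every vertex of a geodesic from $Q$ to $Q'$ in $\FF$ meets $P$, then $d_P(Q,Q')\le K_1$.
\end{enumerate}
\end{thm}

We assume that $r_0>2K_1$.

\subsection{Sequence of free factors}

Let $P_k$ be the factor generated by the elements of $B_k$ labelled $a_1$ and $b_1$.

\begin{lemma}\label{lem:Farey}
If $i<k<j$ and both $P_i$ and $P_j$ meet $P_k$, then $d_{P_k}(P_i,P_j)\ge r_0$.
\end{lemma}

\begin{proof}
Let $P=P_k$. The first $r_{k+1}$ rounds of stage $k+1$ preserve $P$ and change its basis from $(a,b)$ to some $(a',b')$. In homology one round replaces $(a,b)$ by $(a+b,a+2b)$. So the successive bases give $r_{k+1}+1$ nested, pairwise disjoint Farey edges.

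The elements $a,b$ are positive words in $B_i$, so they are directed loops in the oriented graph $P|R_i$. The class of $a$ is a sum of classes of embedded directed loops. Hence one of these loops is not in the open cone spanned by $a$ and $b$. It is not in the opposite cone either, since signed length is a homomorphism which is positive on directed loops. Thus $\pi_P(R_i)$ contains a vertex on the first Farey edge or on its outer side.

Likewise $a'$ and $(b')^{-1}$ are positive words in $B_j^*$. The same argument gives an embedded loop of $P|R_j$ which lies neither in the open cone spanned by $a'$ and $-b'$ nor in its opposite. Up to sign it lies in the closed cone spanned by $a'$ and $b'$. So it is a vertex on the last Farey edge or on its inner side.

A path joining these two vertices meets each of the $r_{k+1}+1$ edges. Since $\pi_P(R_i)\subset\pi_P(P_i)$ and $\pi_P(R_j)\subset\pi_P(P_j)$, the lemma follows.
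\end{proof}

Let $\bar P_k$ be the plane spanned by $P_k$ in $H_1(\free;\Z/2)$. Modulo $2$ we have $M_k=W_k$, so in each period the products $M_k\cdots M_1$ run through all of $\mathrm{SL}_n(\Z/2)$. Hence there is $L$ such that any $L$ consecutive planes $\bar P_k$ include every plane.

\begin{lemma}\label{lem:compatible}
If $l-i>2L$, then no proper free factor is compatible with both $P_i$ and $P_l$.
\end{lemma}

\begin{proof}
Suppose that $Q$ is compatible with both. We first find a factor $Z$ of rank $1$ disjoint from both. If $Q$ is disjoint from both, take $Z$ inside $Q$. If $Q$ contains conjugates of both, take $Z$ disjoint from $Q$. In the remaining case $P_i$ and $P_l$ are disjoint, and $Z$ exists because $n>4$.

Let $z$ be the class of a generator of $Z$ modulo $2$. It lies in neither $\bar P_i$ nor $\bar P_l$. Choose a nonzero $u\in\bar P_i$, and then choose $u'\in\bar P_l$ outside the plane $\langle z,u\rangle$. There are indices $i<j<j'<l$ with
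\[
 \bar P_j=\langle z,u\rangle\qquad\text{and}\qquad\bar P_{j'}=\langle z,u'\rangle .
\]
Disjoint factors have independent images in homology. So $Z$ and $P_i$ meet $P_j$, the factors $Z$ and $P_l$ meet $P_{j'}$, and $P_j$ and $P_{j'}$ meet each other. By Lemma \ref{lem:Farey} and Theorem \ref{thm:Taylor}(1),
\[
\begin{aligned}
 d_{P_j}(Z,P_{j'})&\ge d_{P_j}(P_i,P_{j'})-K_1>K_1,\\
 d_{P_{j'}}(Z,P_j)&\ge d_{P_{j'}}(P_j,P_l)-K_1>K_1 .
\end{aligned}
\]
This contradicts Theorem \ref{thm:Taylor}(2).
\end{proof}

\begin{prop}\label{prop:progress}
The sequence $(P_k)$ is a quasi-geodesic in $\FF$. Both rays tend to its limit $[T]$, and their distance in $\FF$ from the starting point is at least $|t|/(C\log|t|)$ for large $|t|$. Moreover $h_T(k)=O(k\log k)$.
\end{prop}

\begin{proof}
Rounds preserve the factor generated by the elements labelled $a_1,b_1$, and only finitely many different interludes occur. So consecutive factors $P_k$ are a bounded distance apart.

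Consider a geodesic of length $\delta$ from $P_i$ to $P_j$. By Lemma \ref{lem:Farey} and Theorem \ref{thm:Taylor}(3), for each $k$ with $i<k<j$ some vertex of this geodesic is compatible with $P_k$. By Lemma \ref{lem:compatible}, each vertex serves at most $2L+1$ values of $k$. Therefore $j-i-1\le(\delta+1)(2L+1)$, and $(P_k)$ is a quasi-geodesic.

Since $P_k\in\pi(R_k)$, the rate of progress follows from Lemma \ref{lem:thick}. The bound on $h_T$ follows from Lemma \ref{lem:upper}.
\end{proof}

\section{Limit set of the unfolding ray}\label{sec:limit}

Let $T$ be the arational tree of Proposition \ref{prop:progress}.

\begin{prop}\label{prop:currents}
The projective non-atomic currents dual to $T$ form a $1$-simplex.
\end{prop}

\begin{proof}
By Lemma \ref{lem:legal} these are the projective legal currents of $(G_t)$, and they form a compact convex set. Such a current is determined by its vectors $\mu_k$ of weights on the petals of the roses $R_k$. These satisfy $\mu_{k-1}^T=\mu_k^TM_k$. So the vectors $v_k=D_k\mu_k$ satisfy $v_j^T=v_k^TU_{j,k}$ for $j<k$.

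The number $v_k^TU_{0,k}\one$ is independent of $k$, and the entries of $U_{0,k}\one$ are bounded below. Hence $(v_k)$ is bounded. If $v$ is an accumulation point, then $v_j^T=(v^T\Pi)U_j$ for all $j$. Since $\Pi$ has rank $2$, the legal currents span a space of dimension at most $2$.

For $i=1,2$, take a projective limit of the currents of the elements labelled $a_i$ in the bases $B_k$. This limit is legal. By \eqref{eq:products}, its weights on $R_0$ are proportional to the row $a_i$ of $U_0$, which is close to $y_i^T$. So the two limits are not proportional.
\end{proof}

A length measure on $T$ assigns translation lengths to the elements of $B_k$. Denote the resulting vector by $\lambda_k$. The petals of $R_k$ are legal loops for the folding ray, so $\lambda_k$ is the vector of petal lengths obtained by pulling back the measure. We have $\lambda_{k-1}=M_k^*\lambda_k$, and the sequence $(\lambda_k)$ determines the measure by \cite[Proposition 3.1]{BGT}.

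Put $p_i=V_0x_i^*$ for $i=1,2$. These two vectors are linearly independent, because $p_i$ is close to $x_i^*$.

\begin{lemma}\label{lem:lengths}
The map $\lambda\mapsto\lambda_0$ embeds the cone of length measures on $T$ in the cone spanned by $p_1$ and $p_2$.
\end{lemma}

\begin{proof}
The non-negative vectors $w_k=D_k^*\lambda_k$ satisfy $w_j=V_{j,k}w_k$ for $j<k$. The columns of $V_{0,k}$ indexed by active labels are non-negative and bounded away from zero. So the active coordinates of $w_k$ are bounded.

Suppose that the interlude of stage $k+1$ is the absorbing one. In the vector $W_{k+1}^*(\Theta^*)^{r_{k+1}}\lambda_{k+1}$, each buffer coordinate is at most the odd coordinate of the same side. By \eqref{eq:PF} this remains true, up to a uniform factor, after applying $(\Theta^*)^{r_{k+1}}$. It therefore holds for $\lambda_k$, and so for $w_k$. Thus $(w_k)$ has a bounded subsequence.

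Let $w\ge0$ be an accumulation point. Write $\Pi^*w=s_1x_1^*+s_2x_2^*$ with $s_1,s_2\ge0$. Then
\[
 w_j=V_jw=s_1V_jx_1^*+s_2V_jx_2^*\qquad\text{for all }j .
\]
In particular $\lambda_0=s_1p_1+s_2p_2$. This vector determines $s_1$ and $s_2$, and hence the whole sequence.
\end{proof}

\begin{prop}\label{prop:limit}
The set $\PD(T)$ is a $1$-simplex, and it is the limit set of $(G_t)_{t\le0}$.
\end{prop}

\begin{proof}
The limit set is connected, and it lies in $\PD(T)$ by Theorem \ref{thm:BR}(1). By Lemma \ref{lem:lengths}, it is enough to find limit points whose vectors $\lambda_0$ are proportional to $p_1$ and to $p_2$.

The elements of $B_0^*$ are positive words in $B_k^*$, so these words are cyclically reduced. Their lengths in the rose $(R_k,\ell_k)$ therefore form the vector
\begin{equation}\label{eq:lengths}
 M_1^*\cdots M_k^*\ell_k=V_{0,k}\,D_k^*D_k\,U_{0,k}\one .
\end{equation}
Here $U_{0,k}\one$ converges to $\Pi U_0\one$, which is a positive combination of $x_1$ and $x_2$. In period $p$, the ratio of the two scalars of $D_k^*D_k$ is comparable to $e^{j_p}$. Along periods with $j_p\to\infty$, the direction of \eqref{eq:lengths} therefore converges to that of
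\[
 V_0x_1=V_0\Pi^*x_1=(y_1^*\cdot x_1)\,p_1 .
\]
Along periods with $j_p\to-\infty$ it converges to that of $p_2$. Primitive elements have positive length in every arational tree. So limit points of the roses along these two subsequences have $\lambda_0$ proportional to $p_1$ and $p_2$, respectively.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:height}]
Put $c_n=1/(2AK')$, and suppose that $h_T(k)\le c_nk\log k$ for arbitrarily large $k$. By Theorem \ref{thm:BR}(3) there are a greedy folding ray and a greedy unfolding ray tending to $[T]$.

For these values of $k$, Lemmas \ref{lem:back} and \ref{lem:forward} show that each ray has an initial interval of length at most $Ac_nk\log k+C$ which contains $m=\lfloor(k-C)/K'\rfloor$ blocks $J_1,\dots,J_m$ with disjoint interiors. The average length of these blocks is at most $(\frac12+o(1))\log k$. By convexity,
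\[
 \sum_{i=1}^m e^{-|J_i|}\ge m\,k^{-1/2-o(1)}\longrightarrow\infty .
\]
So both rays are fast. Propositions \ref{prop:ergometric} and \ref{prop:ergodic} give the two conclusions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
Put $C_n=3A/c_n$. The projection of the ray is an unbounded unparametrized quasi-geodesic, so the ray tends to some $[T]$. By Lemma \ref{lem:upper} there are arbitrarily large $|t|$ for which
\[
 k=C_n\frac{|t|}{\log|t|}-C\qquad\text{satisfies}\qquad h_T(k)\le2A|t|+C .
\]
Since $k\log k\sim C_n|t|$, the lower limit of $h_T(k)/(k\log k)$ is at most $2A/C_n<c_n$. By Theorem \ref{thm:height}, $T$ is uniquely ergometric and uniquely ergodic. In particular $\PD(T)$ is a point, and the ray converges to it by Theorem \ref{thm:BR}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Take the two rays of Section \ref{sec:setup}. Statement (1) is Proposition \ref{prop:progress}, statement (2) is Lemma \ref{lem:thick}, statement (3) is Proposition \ref{prop:limit}, and statement (4) is Proposition \ref{prop:currents}. The claims about the folding ray follow from Lemma \ref{lem:thick} and Proposition \ref{prop:progress}.
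\end{proof}

\section{Appendix}

The following is a form of the convergence lemma in the appendix of \cite{BGT}, with summable errors in place of exponentially small ones. We use the operator norm.

\begin{lemma}\label{lem:convergence}
Let $\Pi$ be an idempotent matrix, and let $\Delta_1,\Delta_2,\dots$ be matrices with $\epsilon_j=\sum_{i>j}\|\Delta_i\|<\infty$. For $j<k$ put $X_{j,k}=(\Pi+\Delta_{j+1})\cdots(\Pi+\Delta_k)$. Then
\[
 \|X_{j,k}-\Pi\|\le\|\Pi\|\big(e^{\|\Pi\|\epsilon_j}-1\big),
\]
and as $k\to\infty$ the matrices $X_{j,k}$ converge to a matrix $X_j=X_j\Pi$. The transposed statement holds for products in the opposite order.
\end{lemma}

\begin{proof}
Expand the product and merge adjacent copies of $\Pi$. A term containing $q$ of the matrices $\Delta_i$ contains at most $q+1$ copies of $\Pi$. Summing the norms of the terms with $q\ge1$ gives the inequality.

For $j<l<k$ we have $X_{j,k}=X_{j,l}X_{l,k}$. The first factor is bounded, and the second is within $O(\epsilon_l)$ of $\Pi$. So all the $X_{j,k}$ with $k>l$ are within $O(\epsilon_l)$ of $X_{j,l}\Pi$. Hence they form a Cauchy sequence, and letting $l\to\infty$ gives $X_j=X_j\Pi$.
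\end{proof}

\end{document}
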